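# Coble cubics in higher dimension

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $(A,\mathcal L)$ be a complex principally polarized abelian variety of dimension $g$. Put $V=H^0(A,\mathcal L^3)$ and $N=\dim V=3^g$. We view $A$ as a subvariety of $\mathbb P(V)$, the space of lines in $V^*$. When $A$ is an indecomposable surface, exactly one cubic hypersurface is singular along $A$, and $A$ is its whole singular locus. This is the *Coble cubic* ([C], [Ba], [Be]; see [R-S] for another construction).

For indecomposable $A$ of any dimension, Beauville [Be] proves that the quadrics containing $A$ are spanned by the polars of $\frac12(3^g-2^{g+1}+1)$ Heisenberg-invariant cubics, all singular along $A$. Coble's hypersurface is thus replaced by a linear system whose dimension grows exponentially. We show that a single cubic still suffices to recover $A$. Say that $(A,\mathcal L)$ *has an elliptic factor* if it is the polarized product of an elliptic curve and another principally polarized abelian variety.

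**Theorem.** 1) *Let $g\ge 8$. Then $A$ is the singular locus of a cubic hypersurface in $\mathbb P(V)$ if and only if $(A,\mathcal L)$ has no elliptic factor.*

2) *Let $g\ge 4$. A general principally polarized abelian variety of dimension $g$ is the singular locus of a cubic hypersurface in $\mathbb P(V)$.*

*In both existence statements, one can take a general cubic singular along $A$.*

Here the singular locus is taken as a set, and this cannot be improved. Indeed, a smooth $g$-fold with trivial canonical bundle can be the singular *scheme* of a cubic only in $\mathbb P^{3g+2}$ ([Al, §3], [P-R-R-S, Cor. 2.3]), which in our situation forces $g=2$. The last paper constructs such cubics for certain hyperkähler fourfolds, and surveys the known examples.

The Theorem implies that $3^g$ quadrics, the polars of one cubic, cut out $A$ as a set, while the space of all quadrics through $A$ has dimension about $9^g/2$. In [Be, (2.3)] it is suggested that all these quadrics together define $A$ as a scheme. That statement and Bertini's theorem would not be enough for our purpose, because every cubic singular along $A$ contains the secant variety of $A$.

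The method does not settle the case $g=3$, nor that of special abelian varieties of dimension $4$ to $7$. We do not claim that the cubic can be chosen Heisenberg-invariant, and we do not treat the analogous question for quartics and Kummer varieties.

The proof rests on a family of skew-symmetric matrices of linear forms, of size $g+2$, which have rank $\le2$ along $A$. For $g\ge4$ their $6\times6$ Pfaffians are cubics singular along $A$. Averaging over the Heisenberg group shows that a further singular point imposes many conditions (§1), apart from some points which can be listed (§2). A second averaging gives 1) in §3, and a specialization gives 2) in §4. Pfaffians are a familiar source of equations for secant varieties and abelian surfaces; see [L-O] and [G-P].

## 1. Pfaffian cubics singular along $A$

(1.1) Write $A=\mathbb C^g/\Lambda$. Let $\theta$ be the Riemann theta function, $\Theta$ its divisor, and $A_3$ the group of $3$-torsion points. The Heisenberg group $H$, a central extension of $A_3$ by $\mu_3$, acts irreducibly on $V$. We fix an $H$-invariant hermitian product on $V$, and write $\Pi_E$ for the orthogonal projector onto a subspace $E$.

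We regard cubic forms as symmetric trilinear forms on $V^*$. Let $W\subset \mathsf S^3V$ be the space of those which are singular along $A$. It is the kernel of the natural map $\mathsf S^3V\to V\otimes H^0(A,\mathcal L^6)$, so it is $H$-stable and
$$\operatorname{codim}W\le 6^gN .\tag{1}$$
For $p\in V^*$ we put
$$E_p=\{F(p,p,\cdot)\mid F\in W\}\subset V,\qquad r(p)=\dim E_p .$$
Thus $r(p)$ is the number of conditions imposed on $W$ by a singular point at $p$.

(1.2) For $\beta=(a,b)\in\mathbb C^g\times\mathbb C^g$, put $c=-a-b$ and
$$s_\beta(x)=\theta(x+a)\,\theta(x+b)\,\theta(x+c).$$
This is an element of $V$. If $h\in H$ acts through the translation by $\eta\in\frac13\Lambda$, the functional equation of $\theta$ gives
$$h\,s_\beta=e^{\ell(\beta)}s_{\beta+(\eta,\eta)},\quad\text{with $\ell$ affine-linear.}\tag{2}$$
Since $V$ is irreducible, the $s_\beta$ span $V$. So a vector $p\in V^*$ is determined by the function $P(\beta)=\langle p,s_\beta\rangle$. This is a theta function on $B=A\times A$, for the line bundle $\mathcal M=a^*\mathcal L\otimes b^*\mathcal L\otimes c^*\mathcal L$.

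Let $U$ be a vector space with basis $\varepsilon,\varepsilon',e_1,\dots,e_g$. Put $d_a=\sum e_i\,\partial/\partial a_i$ and $d_b=\sum e_i\,\partial/\partial b_i$. We define a linear map $\Omega_\beta:V^*\to\Lambda^2U$ by
$$\Omega_\beta(p)=\bigl((\varepsilon+d_a)\wedge(\varepsilon'+d_b)\,P\bigr)(\beta).$$
Multiplying $P$ by $e^\ell$, with $\ell$ affine-linear, changes this expression by the factor $e^\ell$ and by the automorphism $\varepsilon\mapsto\varepsilon+d_a\ell$, $\varepsilon'\mapsto\varepsilon'+d_b\ell$ of $U$.

Where $P\neq0$, put $f=\log P$. Then
$$P^{-1}\Omega_\beta(p)=(\varepsilon+d_af)\wedge(\varepsilon'+d_bf)+\kappa(p),$$
where
$$\kappa(p)=\sum_{i<j}\Bigl(\frac{\partial^2f}{\partial a_i\partial b_j}-\frac{\partial^2f}{\partial b_i\partial a_j}\Bigr)e_i\wedge e_j .$$
Hence $\operatorname{rk}\Omega_\beta(p)=2+\operatorname{rk}\kappa(p)$ at these points. We write $\kappa(p)=0$ when $\kappa(p)$ vanishes identically; this is John's ultrahyperbolic system [J] for $f$. It is equivalent to $\Omega_\beta(p)^2=0$ for all $\beta$, so it is a Zariski closed condition on $p$.

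If $p$ represents a point of $A$, then $f$ is locally a sum of functions of $a$, of $b$ and of $a+b$, and therefore $\kappa(p)=0$. The derivative of $p\mapsto\Omega_\beta(p)^3$ is $q\mapsto3\,\Omega_\beta(p)^2\wedge\Omega_\beta(q)$. It follows that *the components of $\Omega_\beta(p)^3\in\Lambda^6U$ are cubic forms in $p$ which belong to $W$.*

**Lemma 1.** *For $g\ge2$ and $\beta$ general, $\Omega_\beta$ is surjective.*

*Proof*: Write $\theta_a(x)=\theta(x+a)$, and put $u=d\log(\theta_a/\theta_c)$, $v=d\log(\theta_b/\theta_c)$. Evaluating at the points of $A$ a linear form which vanishes on the image of $\Omega_\beta$, we get an identity
$$\lambda+\xi(u)+\xi'(v)+\omega(u\wedge v)=0,$$
with $\lambda\in\mathbb C$, $\xi,\xi'\in\mathbb C^g$ and $\omega\in\Lambda^2\mathbb C^g$. We must show that these coefficients are zero.

The divisor $\Theta$ is reduced. So for $\beta$ general, the scheme $Y=\{\theta_a=\theta_b=0\}$ is generically reduced of codimension $2$, and $\theta_c$ vanishes on none of its components. Multiplying the identity by $\theta_a\theta_b$ gives $\omega(d\theta_a\wedge d\theta_b)=0$ on $Y$. This means that the constant $(g-2)$-form $\alpha$, obtained by contracting $dx_1\wedge\dots\wedge dx_g$ with $\omega$, restricts to zero on $Y$. Then
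$$\int_Ac_1(\mathcal L)^2\wedge\alpha\wedge\bar\alpha=\int_Y\alpha\wedge\bar\alpha=0.$$
Since $c_1(\mathcal L)$ is represented by a constant Kähler form, $\alpha=0$, so $\omega=0$.

Multiplying now by $\theta_a$ gives $\xi(d\theta_a)=0$ on $\{\theta_a=0\}$. The same argument with $(g-1)$-forms yields $\xi=0$. Likewise $\xi'=0$, and finally $\lambda=0$. ∎

**Proposition 1.** *Let $g\ge4$. If $\kappa(p)\ne0$, then*
$$r(p)\ \ge\ \frac{(g-2)(g-3)}{(g+1)(g+2)}\,N .$$

*Proof*: Let $V_\beta\subset V$ be the image of the transpose of $\Omega_\beta$. By (2), the subspaces $hV_\beta$, for $h\in H$, are the $V_{\beta'}$ with $\beta'=\beta+(\eta,\eta)$, where $\eta$ runs over representatives of $A_3$. Choose $\beta$ so that, for each of these finitely many $\beta'$, the map $\Omega_{\beta'}$ is surjective and $\Omega_{\beta'}(p)$ has rank $\ge4$.

If $\omega\in\Lambda^2U$ has rank $4$, multiplication by $\omega^2$ from $\Lambda^2U$ to $\Lambda^6U$ has rank $\binom{g-2}2$. If $\omega$ has higher rank, it specializes to a form of rank $4$, so this number is still a lower bound. The components of $q\mapsto\Omega_{\beta'}(p)^2\wedge\Omega_{\beta'}(q)$ belong both to $E_p$ and to $V_{\beta'}$. Therefore
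$$\operatorname{Tr}(\Pi_{E_p}\Pi_{hV_\beta})\ \ge\ \dim(E_p\cap hV_\beta)\ \ge\ \binom{g-2}2\qquad\text{for all }h\in H.$$
By Schur's lemma, the average of the $\Pi_{hV_\beta}$ is the scalar $\frac1N\binom{g+2}2$. Averaging the inequality gives $\frac{r(p)}N\binom{g+2}2\ge\binom{g-2}2$. ∎

## 2. The equation $\kappa=0$

In this section we assume that $(A,\mathcal L)$ has no elliptic factor. It is then a product of indecomposable factors $A^{(k)}$ of dimension $\ge2$, each with an irreducible theta divisor [B-L, 4.3]. Accordingly $V=\bigotimes V^{(k)}$.

**Proposition 2.** *A general $F\in W$ has no singular point $p$ outside $A$ with $\kappa(p)=0$.*

We first determine the solutions of $\kappa=0$. Solutions outside $A$ can occur only when some factor has complex multiplication by $\zeta=e^{i\pi/3}$.

(2.1) Give $\mathbb C^g$ the hermitian product defined by $\mathcal L$. The hermitian form of a divisor on $A$ is represented by a self-adjoint endomorphism $\varphi$ of $A$. The characteristic polynomial of $\varphi$ on $\mathbb C^g$ has integer coefficients, since its square is that of $\varphi$ on $\Lambda$. So the product of the nonzero eigenvalues is an integer. This has two consequences:

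a) If $\varphi\neq0$, some eigenvalue has absolute value $\ge1$.

b) If all eigenvalues lie in $[0,\frac32]$, then $\varphi=\varphi^2$, by a) applied to $\varphi-\varphi^2$. Thus $\varphi$ is the projector onto a polarized factor of $A$.

In the same way, the hermitian form $\Phi_D$ of a divisor $D$ on $B$ is represented by a $2\times2$ matrix with entries in $\operatorname{End}(A)$. The form of $\mathcal M$ is $\Phi=|a|^2+|b|^2+|a+b|^2$.

We also use a standard fact [B-L, 3.3 and 4.4]. If $D$ is a prime divisor, then $\Phi_D\ge0$, its kernel is the tangent space of an abelian subvariety $B_0$, and $D$ is the pull-back of an ample divisor of $B/B_0$ whose Gauss map is dominant.

**Lemma 2.** *Suppose $p\neq0$ and $\kappa(p)=0$. Then $p=\bigotimes p_k$ with $p_k\in V^{(k)*}$. For each $k$, the point $[p_k]$ lies either in $A^{(k)}$ or in a finite set $S_k$ independent of $p$. Each point of $S_k$ is fixed by a subgroup of $A_3^{(k)}$ of order at least $9$.*

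*Proof*: Let $D$ be a component of $\operatorname{div}P$, of multiplicity $m$, with local equation $t=0$ at a general point. The part of $\kappa(p)$ with a double pole along $D$ is $-m\,t^{-2}d_at\wedge d_bt$. Hence $dt$ has rank one along $D$, as an element of $\mathbb C^2\otimes(\mathbb C^g)^*$. By the dominance of the Gauss map, the annihilator of $\operatorname{Ker}\Phi_D$ is a linear space of tensors of rank $\le1$. It is therefore equal to $\mathbb C^2\otimes\xi$ for some $\xi$, or contained in $\lambda\otimes(\mathbb C^g)^*$ for some $\lambda$. Moreover $\Phi_D\le\Phi$, because $\operatorname{div}P-D$ is effective.

In the first case the matrix of $\Phi_D$ is $C\otimes\pi$. Here $\pi$ is an orthogonal projector of rank one, and $C$ is a positive definite hermitian matrix with $C\le\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. The diagonal entries of $C$ are integers by (2.1), so they equal $1$ or $2$. If both equal $2$, then $C=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. Thus some entry of $C$ is $1$, and $\pi\in\operatorname{End}(A)$. This gives an elliptic factor, which is excluded.

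In the second case $\Phi_D=\langle\psi z,z\rangle$, where $z=\lambda_1a+\lambda_2b$ and $\psi\ge0$ is normalized to have largest eigenvalue $1$. Put
$$n_1=|\lambda_1|^2,\qquad n_2=|\lambda_2|^2,\qquad n_3=|\lambda_1-\lambda_2|^2 .$$
The inequality $\Phi_D\le\Phi$ means that $n_1+n_2+n_3\le3$. Restricting to $b=0$, $a=0$ and $a+b=0$ shows that $n_i\psi\in\operatorname{End}(A)$. So each $n_i$ is $0$ or $\ge1$, by a). If one of them is zero, the other two are equal and at most $\frac32$. Otherwise all three equal $1$.

In either situation b) shows that the nonzero $n_i$ equal $1$, and that $\psi$ is the projector onto a polarized factor $A'$. Up to a scalar of modulus one, $z$ is then one of
$$a,\quad b,\quad a+b,\quad a+\zeta b,\quad a+\bar\zeta b .$$
In the last two cases, the off-diagonal entries of the matrix of $\Phi_D$ show that $\zeta\in\operatorname{End}(A')$. The homomorphism $\psi z:B\to A'$ has a section, so its kernel is connected and equals $B_0$. Thus $D$ is the pull-back of a translate of the theta divisor of $A'$. As $D$ is irreducible, $A'$ is one of the $A^{(k)}$.

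So $\operatorname{div}P$ is a sum of divisors pulled back from the $A^{(k)}\times A^{(k)}$. This implies that $P$, and hence $p$, is a tensor product. We may now assume that $A$ is indecomposable.

Up to scalars, the only linear relation between our five forms $|z|^2$ is
$$|a+\zeta b|^2+|a+\bar\zeta b|^2=|a|^2+|b|^2+|a+b|^2.$$
Therefore $P$ has the same divisor as
$$\theta(a+x_1)\,\theta(b+x_2)\,\theta(c+x_3)\qquad\text{or}\qquad\theta(a+\zeta b+y)\,\theta(a+\bar\zeta b+y').$$
A divisor of the first kind belongs to $|\mathcal M|$ only if $x_1=x_2=x_3$ in $A$, and then $[p]\in A$.

Only finitely many divisors of the second kind belong to $|\mathcal M|$, because $(a,b)\mapsto(a+\zeta b,a+\bar\zeta b)$ is an isogeny. They are invariant under translation by $(\eta,\eta)$ for $\eta$ in $\Gamma=\operatorname{Ker}(1+\zeta)=\operatorname{Ker}(1+\bar\zeta)$. As $|1+\zeta|^2=3$, this is a subgroup of $A_3$ of order $3^{\dim A}\ge9$. By (2) it fixes $[p]$. ∎

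**Lemma 3.** *Suppose $A$ is indecomposable and $[p]$ is fixed by a subgroup $\Gamma\subset A_3$ of order $>3$. Then $r(p)>0$.*

*Proof*: The function
$$\Psi(x,y,z,t)=\theta(x+y+z)\,\theta(x-y+t)\,\theta(y-z+t)\,\theta(z-x+t)$$
is a third order theta function in each variable, so $\Psi\in V^{\otimes4}$. For $\eta,\eta'\in A_3$, its divisor is invariant under translation by $(\eta,\eta',-\eta-\eta',\eta'-\eta)$. Hence the kernel of the contraction $V^*\otimes V^*\to V\otimes V$ with the first two variables is stable under $H\times H$, and must be zero.

In particular $\Psi(p,p,z,t)$ is not identically zero. Fix $z$ so that it is a nonzero function of $t$. Taking $\eta'=-\eta\in\Gamma$, we see that its divisor, a member of $|3\Theta|$, is $\Gamma$-invariant. This divisor cannot contain $\Theta$, for it would then contain more than three distinct translates of $\Theta$. So there is a $t$ with $\theta(t)=0$ and $\Psi(p,p,\cdot,t)\ne0$.

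Put $F(q)=\Psi(q,q,q,t)$. Since $\Psi$ is invariant under cyclic permutations of $x,y,z$, the derivative of $F$ at $q$ is $3\Psi(q,q,\cdot,t)$. It is nonzero at $p$. It vanishes on $A$, because $\Psi(x,x,z,t)$ contains the factor $\theta(t)$. ∎

*Proof of Proposition 2*: Write $V=V^{(k)}\otimes V'$. By Lemma 2, the points in question lie in finitely many linear spaces $p_k\otimes V'^*$, with $[p_k]\in S_k$. Having no singular point in one of the corresponding projective subspaces is an open condition on $F\in W$. So it suffices to find one such $F$ for each of them.

Take a cubic form $F_k$ singular along $A^{(k)}$ but not at $p_k$ (Lemma 3), and a Fermat cubic form $G$ on $V'^*$. The trilinear form $F=F_k\otimes G$ belongs to $W$. For $p=p_k\otimes p'$ with $p'\neq0$, we have
$$F(p,p,\cdot)=F_k(p_k,p_k,\cdot)\otimes G(p',p',\cdot)\ne0 .\qquad∎$$

## 3. The singular locus of the general cubic

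**Proposition 3.** *Assume that $(A,\mathcal L)$ has no elliptic factor, and that a general $F\in W$ has a singular point outside $A$. Then there exists $p$ with $\kappa(p)\neq0$ such that $r=r(p)$ has the following properties:*

a) *the base locus of $W$ in $\mathbb P(V)$ has dimension $\ge r$;*

b) *$2r<N$;*

c) *$(r+1)(N-\frac32r)-r\le3\cdot6^g$.*

*Proof*: Partition the open set $\{\kappa\ne0\}$ of $V^*\smallsetminus\{0\}$ into finitely many smooth, irreducible, locally closed cones on which $r$ is constant. Over such a cone $Z$, the pairs $(p,F)\in Z\times W$ with $F(p,p,\cdot)=0$ form a vector bundle $\mathcal Z$. Its fibre $W_p$ has codimension $r$ in $W$.

By Proposition 2, we can choose $Z$ so that $\mathcal Z\to W$ is dominant. The fibres of this map are cones, so $\dim Z\ge r+1$.

A tangent vector $(t,F')$ to $\mathcal Z$ at $(p,F)$ satisfies
$$2F(p,t,\cdot)+F'(p,p,\cdot)=0 .\tag{3}$$
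Evaluating at $p$ gives $F'(p,p,p)=0$. At a general point of $\mathcal Z$ every $F'\in W$ occurs, by generic smoothness. So all members of $W$ vanish on $Z$, which proves a).

Fix $p\in Z$. Let $K\subset V^*$ be the annihilator of $E_p$; it has dimension $N-r$. Since $W$ vanishes on $Z$, the tangent space $T_pZ$ is contained in $K$. Thus $r+1\le N-r$, which is b).

Since $\mathcal Z\to Z$ is smooth, equation (3) has a solution $F'\in W$ for every $F\in W_p$ and every $t\in T_pZ$. Evaluating on $K$ gives
$$F(p,t,q)=0\qquad\text{for }F\in W_p,\ t\in T_pZ,\ q\in K .\tag{4}$$
Choose a subspace $T\subset T_pZ$ of dimension $r+1$. The product $T\cdot K\subset \mathsf S^2V^*$ has dimension
$$(r+1)(N-r)-\binom{r+1}2=(r+1)(N-\tfrac32r).$$
By (4), the space $p\cdot T\cdot K$ lies in the annihilator of $W_p$ in $\mathsf S^3V^*$. That annihilator contains the annihilator $J$ of $W$ with codimension $r$. Hence
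$$\dim(J\cap p\cdot\mathsf S^2V^*)\ \ge\ (r+1)(N-\tfrac32r)-r .$$

To bound the left-hand side, let $\nu$ be the derivation of $\mathsf SV^*$ which extends the orthogonal projector onto $\mathbb Cp$. In an orthogonal basis of $V^*$ containing $p$, it multiplies each monomial by its degree in $p$. So on $\mathsf S^3V^*$ we have $\nu\ge\Pi_{p\cdot\mathsf S^2V^*}$.

By Schur's lemma, the average of the $H$-conjugates of $\nu$ is the scalar $1/N$ on $V^*$. It is a derivation, hence the scalar $3/N$ on $\mathsf S^3V^*$. Since $J$ is $H$-stable, (1) gives
$$\dim(J\cap p\cdot\mathsf S^2V^*)\ \le\ \operatorname{Tr}(\Pi_J\,\nu)=\frac3N\dim J\ \le\ 3\cdot6^g .$$
This proves c). ∎

(3.1) *Proof of part 1) of the Theorem.* Let $g\ge8$, and suppose that the hypotheses of Proposition 3 hold. Proposition 1 gives $r\ge N/3$, and b) gives $r<N/2$. In this range,
$$(r+1)(N-\tfrac32r)-r=r(N-\tfrac32r)+N-\tfrac52r\ >\ \frac{N^2}8-\frac N4 .$$
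Then c) yields $3^g-2<24\cdot2^g$. This is false for $g=8$, since $6559>6144$, and hence for all $g\ge8$. So if there is no elliptic factor, the singular locus of a general $F\in W$ is exactly $A$.

Conversely, an elliptic factor gives plane cubic curves in $A$. Every quadric through $A$ contains their planes. Every cubic singular along $A$ is therefore singular along these planes, and $A$ contains no plane. (For $g=2$ compare [R-S].) ∎

## 4. Specialization to a product of elliptic curves

(4.1) Let $g\ge4$. In Lemmas 4 and 5 the period matrix is a diagonal matrix $\tau_0$. Then $V=V^{(1)}\otimes\dots\otimes V^{(g)}$ with $\dim V^{(i)}=3$, and $s_\beta=\bigotimes s^{(i)}(\beta_i)$, where $\beta_i=(a_i,b_i)$.

We view $\beta_i$ in the plane $R=\{a+b+c=0\}\subset\mathbb C^3$, on which the symmetric group $\mathfrak S_3$ acts irreducibly. Each $s^{(i)}$ is $\mathfrak S_3$-invariant. Hence *every function $P$ is invariant under $(\mathfrak S_3)^g$.*

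The map $\beta_i\mapsto[s^{(i)}(\beta_i)]\in\mathbb P^2$ is a local isomorphism at a general point. So we may replace $\beta_i$ locally by affine coordinates $x_i\in\mathbb C^2$ on this plane; we call $x_i$ the $i$-th *block* of variables. In these coordinates $P$ is the product of a polynomial $p(x)$ and of fixed invertible functions of the separate blocks. The polynomial has degree $\le1$ in each block: it is the multilinear form $p$ on $\prod V^{(i)}$, dehomogenized.

Put $\delta=\partial_a\otimes\partial_b-\partial_b\otimes\partial_a\in R\otimes R$, and write $\delta_{ij}$ for this tensor placed in the blocks $i,j$.

**Lemma 4.** *The set of $[p]\in\mathbb P(V)$ with $\Omega_\beta(p)^3=0$ for all $\beta$ has dimension at most $\max(2g+20,\,4g+1)$.*

*Proof*: Let $f_{ij}\in R^*\otimes R^*$ be the mixed Hessian of $f=\log P$ in the blocks $i\ne j$. The coefficients of $\kappa(p)$ are the $\langle f_{ij},\delta_{ij}\rangle$, and the hypothesis says that $\kappa(p)^2=0$. In $R^{\otimes4}$ we have $\delta_{13}\delta_{24}=\delta_{12}\delta_{34}+\delta_{14}\delta_{23}$. So the coefficient of $e_1\wedge\dots\wedge e_4$ in $\kappa(p)^2$ gives
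$$\langle f_{12}f_{34}-f_{13}f_{24},\ \delta_{12}\delta_{34}\rangle+\langle f_{14}f_{23}-f_{13}f_{24},\ \delta_{14}\delta_{23}\rangle=0 .$$
By the invariance of $P$, this remains true if we apply an element of $(\mathfrak S_3)^4$ to both $\delta_{12}\delta_{34}$ and $\delta_{14}\delta_{23}$. These two tensors are linearly independent, and $(\mathfrak S_3)^4$ spans $\operatorname{End}(R^{\otimes4})$. Therefore $f_{12}f_{34}=f_{13}f_{24}=f_{14}f_{23}$, and likewise for any four blocks.

Put $h=\log p(x)$ and denote partial derivatives by subscripts. For scalar variables $u,v,w,t$ in four distinct blocks, we obtain
$$h_{uv}h_{wt}=h_{uw}h_{vt}.\tag{5}$$
(Relations of this kind between cumulants describe secant varieties of Segre products; see [M-O-Z].)

The irreducible factors of the multilinear form $p$ involve disjoint sets of blocks. If $i$ and $j$ belong to different factors, then $f_{ij}=0$. If they belong to the same factor $p'$, then $f_{ij}\neq0$; otherwise the identities $p'p'_{uv}=p'_up'_v$ would make $p'$ divide one of its nonzero derivatives. By (5), at most one factor involves more than one block. If no factor involves more than three blocks, $[p]$ depends on at most $26+2(g-3)=2g+20$ parameters.

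It remains to show that the irreducible solutions of (5) in $k\ge4$ blocks depend on at most $4k+1$ parameters, up to scalars. The lemma will follow, since $4k+1+2(g-k)\le4g+1$.

For a general choice of affine coordinates, $p(0)\ne0$ and $h_{uv}(0)\ne0$ whenever $u,v$ lie in distinct blocks. These conditions are open in $p$, so we may fix the coordinates and assume them. Then $[p]$ is determined by the values at $0$ of the derivatives of $h$, of positive order, which involve at most one variable from each block. We count these by order.

- In order $1$ there are $2k$ derivatives.

- In order $2$, relation (5) shows that $\mu_u=h_{uv}h_{uw}/h_{vw}$ depends only on $u$. Since $h_{uv}^2=\mu_u\mu_v$, we get at most $2k$ parameters.

- As $p$ has degree $\le1$ in $u$, we have $h_{uu}=-h_u^2$. Differentiating (5) with respect to $u$ therefore gives
$$h_{uv}h_{uwt}=h_{uw}h_{uvt}.$$
Any two triples of variables in distinct blocks are linked by successive replacements of one variable by a variable from an unused block. So one derivative of order $3$ determines all the others.

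- Differentiating the last relation with respect to $v$ gives
$$h_{uv}h_{uvwt}=h_{uvw}h_{uvt}-2h_{uv}h_{uw}h_{vt}.$$
This identity and its derivatives in the remaining blocks determine all derivatives of order $\ge4$ from the lower ones.

The total is at most $4k+1$. ∎

**Lemma 5.** *Let $\Xi:\mathbb C^{2g}\to\Lambda^4U$ be a nonzero holomorphic map. The space of $q\in V^*$ with $\Xi(\beta)\wedge\Omega_\beta(q)=0$ for all $\beta$ has dimension at most $\frac59N$.*

*Proof*: Since $\dim U\ge6$, some component of this condition is a nontrivial equation $\mathcal DQ=0$ for the function $Q(\beta)=\langle q,s_\beta\rangle$. It has the form
$$\mathcal D=\sum_{i<j}\omega_{ij}(\beta)\,\delta_{ij}+\text{terms of order}\le1,$$
with entire coefficients. As $Q$ is invariant, it is also killed by all transforms of $\mathcal D$ under $(\mathfrak S_3)^g$. We write these equations for the polynomial $q(x)$, in coordinates centred at a general point. Their second order terms still involve two distinct blocks.

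Suppose that some $\omega_{ij}$, say $\omega_{12}$, is not zero. At the origin, the terms of type $(1,2)$ of the transforms of $\mathcal D$ are nonzero multiples of the transforms of $\delta_{12}$. These span $R\otimes R$.

Give weight $2$ to the blocks $x_1,x_2$, and weight $1$ to the others. The constant terms of type $(1,2)$ lower the weight by $4$, and all other terms lower it by at most $3$. So the part of lowest weight of a solution $q(x)$ contains no monomial involving both $x_1$ and $x_2$. These lowest parts span a space of the same dimension as the space of solutions. That dimension is therefore at most $5\cdot3^{g-2}$.

Suppose now that all $\omega_{ij}$ vanish but $\mathcal D$ involves a derivative, say in the first block. The same argument, with weight $2$ for $x_1$ only, gives the bound $3^{g-1}$. Finally, if $\mathcal D$ has order $0$, then $q=0$. ∎

(4.2) *Proof of part 2) of the Theorem.* Let the period matrix $\tau$ vary. Identify $V$ with $\mathbb C^N$ by the standard basis of third order theta functions. Then $\Omega_\beta$ depends holomorphically on $(\tau,\beta)$. We claim that for $\tau$ close to $\tau_0$:

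(i) the base locus of $W$ has dimension at most $\max(2g+20,\,4g+1)$;

(ii) $r(p)\ge\frac49N$ whenever $\kappa(p)\ne0$.

The base locus is contained in the set defined by the equations $\Omega_\beta(p)^3=0$. So (i) follows from Lemma 4 and the semicontinuity of fibre dimension in a proper family.

If (ii) fails, there are sequences $\tau_n\to\tau_0$ and $p_n$ with $\kappa(p_n)\neq0$ and $r(p_n)<\frac49N$. Computing with $\tau_n$, put $\Xi_n(\beta)=\Omega_\beta(p_n)^2$. This is a nonzero entire map. By (1.2), the annihilator $K_n$ of $E_{p_n}$ satisfies $\Xi_n(\beta)\wedge\Omega_\beta(K_n)=0$, and $\dim K_n>\frac59N$.

Fix a compact subset of $\mathbb C^{2g}$ containing a fundamental parallelotope of each period lattice. Rescale $\Xi_n$ so that its maximum norm on this set is $1$. Translation by a period multiplies $P$ by the exponential of an affine-linear function. By (1.2), it transforms $\Xi_n$ by a matrix factor which is independent of $p_n$ and continuous in $(\tau,\beta)$. Hence the $\Xi_n$ are uniformly bounded on compact sets.

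By Montel's theorem, a subsequence converges to a nonzero entire map $\Xi$. We may also assume that the $K_n$ converge in a Grassmannian. Their limit contradicts Lemma 5, and (ii) is proved.

For $g\ge4$ we have $\frac49N=4\cdot3^{g-2}>\max(2g+20,\,4g+1)$. Thus (i) and (ii) are incompatible with Proposition 3 a). So for every $\tau$ near $\tau_0$ with no elliptic factor, a general $F\in W$ has singular locus exactly $A$.

The abelian varieties with this last property form a constructible subset of the irreducible moduli space $\mathcal A_g$. We have just shown that it has nonempty interior for the usual topology. It therefore contains a dense Zariski open subset. ∎
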